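# Sums of large global Navier–Stokes solutions and locally almost planar data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chemin, Gallagher and Zhang proved that a globally regular datum for the three-dimensional Navier–Stokes equations stays globally regular after adding a large, smooth, slowly varying field whose profile vanishes on a plane. We replace the vanishing condition by one that is necessary and sufficient for uniform global bounds. We also allow rough profiles and several slow directions. More generally, we treat fields of size $M$ in the critical $L^2$ Morrey space that are weakly almost invariant, on each ball, in a direction depending on the ball. Such a field generates a global smooth solution if its defect of invariance is at most $e^{-CM^4}$.

## 1. Introduction

We consider

$$
\partial_tu-\Delta u+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0,\qquad u(0)=a \tag{NS}
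$$

on $\mathbb R^3$. We write $x=(x_h,x_3)$ and $L^\infty_vL^2_h=L^\infty(\mathbb R_{x_3};L^2(\mathbb R^2))$.

### 1.1 Previous results

Let $(v_0^h,0)$ and $w_0$ be smooth and divergence free, with $v_0^h$ and all its derivatives in $L^2(\mathbb R;\dot H^{-1}(\mathbb R^2))$. Chemin and Gallagher [CG] proved that

$$
v_\varepsilon(x)=(v_0^h+\varepsilon w_0^h,\;w_0^3)(x_h,\varepsilon x_3) \tag{1}
$$

generates a global smooth solution for small $\varepsilon$. Chemin, Gallagher and Zhang [CGZ] proved the same for $u_0+v_\varepsilon$, provided $u_0\in\dot H^{1/2}$ generates a global smooth solution and

$$
v_0^h(\cdot,0)=0,\qquad w_0^3(\cdot,0)=0. \tag{2}
$$

The strongest later results in this direction known to me are the following.

* **Weak stability.** Bahouri and Gallagher [BG] and Bahouri, Chemin and Gallagher [BCG] treat $u_0+v_n$, where $v_n$ tends weakly to zero and is bounded in the anisotropic Besov space $\dot B^{1,1}_{1,q}$, $q<1$. This is a small subspace of $L^\infty_vL^2_h$. The first paper assumes that horizontal and vertical frequencies separate, together with an analogue of (2). The second, in its arXiv formulation, assumes that all rescaled translates of $v_n$ tend weakly to zero. It is remarked in [BG] that the three coordinate directions can be combined; more geometric assumptions are left open there.

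* **One small derivative.** Liu and Zhang [LZ] prove global regularity when $\|\,|\nabla_h|^{-1/2}\partial_3a\|_{L^2}$ is small. They need additional regularity and low-frequency assumptions, and their threshold is triply exponential in $\|a^h\|^4_{L^\infty_vL^2_h}$. See [LPZ] for the system without vertical viscosity.

* **Weak solutions.** Stability under weak convergence of the data is known in $\dot H^{1/2}$, $L^3$, $L^{3,\infty}$ and $\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$ [RS, JS, BSS, AB]. The family (1) is in general unbounded in these spaces. In the critical Morrey space, global weak solutions exist, and regularity and uniqueness are known when the norm is small on the relevant scales [LR, BT].

### 1.2 Setting

Put $\Lambda_{x,r}a(y)=r\,a(x+ry)$ and $\Lambda_{x,r}u(t,y)=r\,u(r^2t,x+ry)$. Let $\mathcal M$ be the space of divergence-free fields with

$$
\|a\|_{\mathcal M}^2=\sup_{x,r}\frac1r\int_{B(x,r)}|a|^2<\infty .
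$$

This norm is $\Lambda$-invariant. It is bounded by $C\|a\|_{L^3}$ and by $\sqrt2\,\|a\|_{L^\infty_vL^2_h}$. We write $\rightharpoonup$ for convergence in distributions. Bounded sequences in $\mathcal M$ have subsequences converging in this sense to elements of $\mathcal M$.

A field $a\in\mathcal M$ is *planar* if $\partial_ea=0$ for some unit vector $e$. It may have three nonzero components, and $\|a\|_{\mathcal M}=\sqrt2\,\|a\|_{L^2(e^\perp)}$. We use two subspaces $\widetilde{\mathcal M}\subset\mathcal M_0\subset\mathcal M$.

* $\widetilde{\mathcal M}$ consists of the elements that are limits of test functions in the norm of $\mathcal M$. It contains the divergence-free fields of $L^3$, hence those of $\dot H^{1/2}$.
* $\mathcal M_0$ consists of the elements with $\sup_x r^{-1}\int_{B(x,r)}|a|^2\to0$ as $r\to0$. It also contains all planar fields and all bounded elements of $\mathcal M$.

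A *solution* is a suitable weak solution in the sense of Section 2. Every $a\in\mathcal M$ has a global one. A solution is *strong* on $[0,S)$ if $\sqrt t\,\|u(t)\|_\infty$ is bounded on $(0,S')$ for each $S'<S$ and tends to $0$ as $t\to0$.

Let $\mathcal G$ be the set of $a\in\mathcal M$ having a global strong solution. We shall see that this solution is smooth for $t>0$ and is the only solution with datum $a$. Moreover, $\mathcal G\cap\dot H^{1/2}$ is the set studied in [CGZ].

A sequence $(a_n)$ is *uniformly regular* if there are $n_0$ and $K$ such that every solution with datum $a_n$, $n\ge n_0$, satisfies

$$
\|u(t)\|_\infty\le K t^{-1/2}\qquad\text{for all }t>0 .
$$

These solutions are then smooth for $t>0$. If also $a_n\in\mathcal M_0$, then $a_n\in\mathcal G$ for $n\ge n_0$, by Lemma 7. We use the same term for families indexed by $\varepsilon\to0$.

Finally, we measure the failure of local invariance by

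$$
\beta(a)=\sup_{x,r}\ \inf_{|e|=1}\ \sup\Big\{\Big|\int a\cdot\partial_e\varphi\Big|:\ \varphi\in C_c^\infty(B(x,r);\mathbb R^3),\ \|\nabla^3\varphi\|_\infty\le r^{-4}\Big\}.
$$

This quantity is $\Lambda$-invariant, and **the direction $e$ may depend on the ball**. The admissible $\varphi$ are bounded in $\dot B^2_{1,1}$, so

$$
\beta(a)\le C\|\partial_3a\|_{\dot B^{-2}_{\infty,\infty}}. \tag{3}
$$

### 1.3 New results

**Theorem A (slowly varying sums).** Let $e_1,\dots,e_m$ be pairwise non-parallel unit vectors, and let $\pi_j$ be the projection onto $e_j^\perp$. Let $F_j:\mathbb R\to L^2(e_j^\perp;\mathbb R^3)$ be uniformly continuous with relatively compact range. Let $u_0\in\widetilde{\mathcal M}$, and let $v_\varepsilon\in\mathcal M$ satisfy

$$
\Big\|v_\varepsilon-\sum_jF_j(\varepsilon\,e_j\cdot x)(\pi_jx)\Big\|_{\mathcal M}\to0\qquad(\varepsilon\to0).
$$

Put $V(x)=\sum_jF_j(0)(\pi_jx)$. Then $(u_0+v_\varepsilon)$ is uniformly regular **if and only if** $u_0+V\in\mathcal G$.

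For the fields (1), it is enough that $v_0^h,w_0\in C_0(\mathbb R;L^2(\mathbb R^2))$. Then $v_\varepsilon\in\mathcal M_0$ and $V=(v_0^h,w_0^3)(x_h,0)$. Condition (2) is the special case $V=0$.

The next theorem needs no profiles and no preferred direction.

**Theorem B (general sums).** Let $u_0\in\widetilde{\mathcal M}$.

1. Let $(v_n)$ be bounded in $\mathcal M$, with $\beta(v_n)\to0$ and $v_n\rightharpoonup V$. Then $V$ is planar, and $(u_0+v_n)$ is uniformly regular if and only if $u_0+V\in\mathcal G$.
2. If $u_0\in\mathcal G$, then for every $M$ there is $\delta>0$ such that $u_0+v\in\mathcal G$ for all $v\in\mathcal M_0$ with

$$
\|v\|_{\mathcal M}\le M,\qquad \beta(v)\le\delta,\qquad \|v\|_{H^{-1}(B(0,1/\delta))}\le\delta .
$$

**Theorem C (explicit threshold).** There is an absolute constant $C_0$ with the following property. If $M\ge1$, $a\in\mathcal M$ and

$$
\|a\|_{\mathcal M}\le M,\qquad \beta(a)\le e^{-C_0M^4},
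$$

then every solution with datum $a$ is smooth for $t>0$ and satisfies $\|u(t)\|_\infty\le C_0Mt^{-1/2}$. If also $a\in\mathcal M_0$, then $a\in\mathcal G$.

Theorems A and B follow from a general principle. A *rescaled limit* of $(a_n)$ is a distributional limit of $\Lambda_{x_k,r_k}a_{n_k}$, where $n_k\to\infty$ and $x_k,r_k$ are arbitrary.

**Theorem D.** Let $(a_n)$ be bounded in $\mathcal M$. If every rescaled limit belongs to $\mathcal G$, then $(a_n)$ is uniformly regular. Conversely, if $(a_n)$ is uniformly regular, then every rescaled limit lying in $\mathcal M_0$ belongs to $\mathcal G$.

### 1.4 Comparison and method

For the profiles of [CGZ], estimate (3) and the identity $\partial_3w_0^3=-\operatorname{div}_hw_0^h$ give

$$
\beta(v_\varepsilon)\le C\varepsilon\big(\|\partial_3v_0^h\|_{L^\infty_v\dot H^{-1}_h}+\|w_0^h\|_{L^\infty_vL^2_h}\big).
$$

Under (2), also $v_\varepsilon=O(\varepsilon)$ in $L^2_{\rm loc}$. Thus Theorem B(2) recovers their theorem, with a threshold depending only on $u_0$ and on norms of the profiles. It also shows that the condition in Theorem A holds for many large traces. For example, if $u_0\in\mathcal G$, it holds for any planar $V$ translated far enough transversally.

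Theorem B contains the global regularity assertion of [BCG] quoted above, since that hypothesis forces $\beta(v_n)\to0$. It replaces $\dot B^{1,1}_{1,q}$ by $\mathcal M$ and allows nonzero weak limits.

Compared with [LZ], Theorem C needs one critical norm, measures the derivative in a weaker norm, and lets the direction vary. For $Nv_\varepsilon$, with $v_\varepsilon$ as in [CG] and $v_0^h\neq0$, it requires $\varepsilon\le e^{-CN^4}$. The condition of [LZ] requires triply exponential smallness. Section 8 gives large data concentrated near an arbitrary knot.

The results have some limits. I do not claim that the exponent $4$ is optimal, or that the threshold is better than that of [LZ] for every individual datum. In Theorem C, uniqueness is asserted only for data in $\mathcal M_0$. The ill-prepared analytic data of [CGP] and the rough vertical velocities of [LPZ, Fu] belong to different regimes and are not covered.

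The main new ingredient is Proposition 4, which controls the difference of two solutions by a *weak* norm of the difference of their data. Its proof combines the weighted energy method of [FL] with a physical-space form of Schonbek's Fourier splitting [S]. The use of local energy estimates at all scales comes from [LR, JS]. The combination of weak stability with $\varepsilon$-regularity comes from [RS].

## 2. Solutions and quoted results

The constants $C,c$ are absolute unless stated otherwise, and $B_r=B(0,r)$. Put

$$
\rho(x)=(1+|x|^2)^{-1/2},\qquad \|f\|=\|\rho f\|_{L^2},
$$

and let $L^2_\rho$ be the corresponding space. Summing over dyadic annuli gives

$$
\|f\|\le C\|f\|_{\mathcal M},\qquad \int_{|x|>R}\rho^2|f|^2\le CR^{-1}\|f\|_{\mathcal M}^2. \tag{4}
$$

For $0\le\alpha<3$ and $1<q<\infty$, the weight $\rho^\alpha$ is in the Muckenhoupt class $A_q$. Hence the Riesz transforms $\mathcal R_i$ and the Leray projector $\mathbb P$ are bounded on $L^q(\rho^\alpha dx)$; see [FL, Lemmas 1–2]. We use this on $L^2_\rho$ and on $L^{6/5}(\rho^{12/5}dx)$.

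A **solution** on $[0,S)$ with datum $a$ is a weakly continuous map $u:[0,S)\to L^2_\rho$ such that:

* $\|u(t)-a\|\to0$ as $t\to0$, and $\nabla u\in L^2_{\rm loc}((0,S);L^2_\rho)$;
* (NS) holds in distributions with $p=\mathcal R_i\mathcal R_j(u_iu_j)$;
* on $(0,S)\times\mathbb R^3$, in distributions,

$$
\partial_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\operatorname{div}\big((|u|^2+2p)u\big)\le0 .
$$

Unless specified, $S=\infty$. This class is invariant under $\Lambda_{x,r}$ and under rotations. We use four known facts.

**(F1)** Every divergence-free $a\in L^2_\rho$ has a global solution [FL, Theorem 1].

**(F2)** A bounded mild solution on $(t_0,t_1)\times\mathbb R^3$ is smooth, with all derivatives bounded away from $t_0$ [KNSS, §4]. This applies to bounded solutions in our sense, because the formula for $p$ gives Duhamel's formula.

**(F3)** There is $\varepsilon_*>0$ with the following property. Let $(u,p)$ be a suitable weak solution in $Q_r=(t-r^2,t)\times B_r$ with

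$$
r^{-2}\iint_{Q_r}(|u|^3+|p|^{3/2})\le\varepsilon_* .
$$

Then $|\nabla u|\le Cr^{-2}$ in $Q_{r/2}$. See [CKN] and [ESS, Lemma 2.2].

**(F4)** For divergence-free $a\in L^3$, Kato's solution [K] is smooth for $t>0$ on its maximal interval $[0,S)$. It satisfies $u\in C([0,S);L^3)$, $\nabla u\in C((0,S);L^3)$, and is strong. If $S<\infty$, its $L^\infty$ norm is unbounded near $S$. For $a\in\dot H^{1/2}$ it is the Fujita–Kato solution, with the same lifespan.

We also record the classical two-dimensional theory in the form we need.

**Lemma 1.** Every planar field $b$ belongs to $\mathcal G$. It has a planar strong solution $U$ with

$$
\int_0^\infty\|\nabla U\|_{L^2(\mathbb R^2)}^2\,dt\le C\|b\|_{\mathcal M}^2,\qquad \|U(t)\|_\infty\le C\|b\|_{\mathcal M}\,t^{-1/2}.
$$

*Proof.* Rotate so that $\partial_3b=0$. Norms in this proof are on $\mathbb R^2$. Let $U^h$ be the two-dimensional Leray solution with datum $b^h$, and let $U^3$ solve

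$$
\partial_t\theta+U^h\cdot\nabla\theta=\Delta\theta
$$

with datum $b^3$. Then $U\in C([0,\infty);L^2)$ is smooth for $t>0$, and the energy identity gives the first bound.

The vorticity $\Omega$ of $U^h$ solves the same scalar equation. Nash's estimate for divergence-free drifts gives $\|\theta(2t)\|_\infty\le Ct^{-1/2}\|\theta(t)\|_2$, with $C$ independent of the drift [CL]. This bounds $U^3$. Splitting $b^3$ into a bounded part and a part small in $L^2$ also shows that $\sqrt t\,\|U^3(t)\|_\infty\to0$.

Since $\|\Omega(t)\|_2$ is nonincreasing, $t\|\Omega(t)\|_2^2\le\int_0^t\|\nabla U^h\|_2^2$. Together with $\|U^h\|_\infty^2\le C\|U^h\|_2\|\Omega\|_\infty$, this gives

$$
t\|U^h(2t)\|_\infty^2\le C\|b\|_2\Big(\int_0^t\|\nabla U^h\|_2^2\Big)^{1/2}.
$$

The right side is at most $C\|b\|_2^2$ and tends to zero with $t$.

For $t>0$ the two-dimensional pressure lies in $L^{6/5}(\mathbb R^2)\subset L^{6/5}(\mathbb R^3,\rho^{12/5}dx)$. Its difference from $\mathcal R_i\mathcal R_j(U_iU_j)$ is a harmonic function in the latter space, so it vanishes by the mean value property. Thus $U$ is a solution in our sense. ∎

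## 3. Weighted energy estimates

**Lemma 2.** Let $u,U$ be solutions on $[0,S)$, with $U$ strong. Put $w=u-U$, $E=\|w\|^2$ and $D=\|\nabla w\|^2$. Then, in distributions on $(0,S)$,

$$
E'+D\le\big(C(1+\|u\|+\|U\|)^4+k_U\big)E,\qquad k_U=6\|U\|_\infty^2. \tag{5}
$$

If $U$ is planar, one may instead take $k_U=C\|\nabla U\|^2_{L^2(\mathbb R^2)}$.

*Proof.* The pressure difference is $q=\mathcal R_i\mathcal R_j(u_iw_j+w_iU_j)$. By (F2), $U$ is smooth for $t>0$, so we may test the equation for $u$ against cutoffs of $U$. Combining this with the local energy inequality for $u$ and the equation for $U$ gives

$$
\partial_t|w|^2-\Delta|w|^2+2|\nabla w|^2+\operatorname{div}(|w|^2u+2qw)\le-2(w\cdot\nabla U)\cdot w .
$$

Test with $\rho^2\chi(x/R)$, where $\chi$ is a standard cutoff, and let $R\to\infty$. The gradient and Laplacian of this function are $O(\rho^3)$, uniformly in $R\ge1$. The estimates below and the boundedness of $\nabla U$ justify the limit. We obtain

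$$
E'+2D\le CE+C\int\rho^3\big(|u||w|^2+|q||w|\big)+I,\qquad I=-2\int\rho^2(w\cdot\nabla U)\cdot w .
$$

Sobolev's inequality gives $\|\rho w\|_6^2\le C(E+D)$. The weighted Riesz bound gives

$$
\|\rho^2q\|_{6/5}\le C(\|u\|+\|U\|)\|\rho w\|_3 .
$$

Hence the middle term is at most

$$
\begin{aligned}
C(\|u\|+\|U\|)\|\rho w\|_3\|\rho w\|_6
&\le C(\|u\|+\|U\|)E^{1/4}(E+D)^{3/4}\\
&\le\tfrac12(E+D)+C(\|u\|+\|U\|)^4E .
\end{aligned}
$$

Integrating by parts and using $|\nabla\rho^2|\le2\rho^2$, we get

$$
I\le2\|U\|_\infty\sqrt{ED}+4\|U\|_\infty E\le\tfrac12D+(6\|U\|_\infty^2+1)E .
$$

If $U$ is planar, say $\partial_3U=0$, we use instead Ladyzhenskaya's inequality on each horizontal plane:

$$
I\le2\|\nabla U\|_{L^2(\mathbb R^2)}\int\|\rho w\|_{L^4_h}^2\,dx_3\le C\|\nabla U\|_{L^2(\mathbb R^2)}\sqrt{E(E+D)} .
$$

Young's inequality finishes the proof. ∎

The next bounds are known in substance [LR, FL].

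**Lemma 3.** There is $c_0>0$ such that, if $M\ge1$ and $\|a\|_{\mathcal M}\le M$, every solution with datum $a$ satisfies on its interval of definition

$$
\|u(t)\|^2+\int_0^t\|\nabla u\|^2\le CM^2\qquad(t\le c_0M^{-4}), \tag{6}
$$

$$
\int_{B(x,r)}|u(t)|^2\le CM^2\big(r+M^2\sqrt t\big)\qquad(\text{all }x,r,t). \tag{7}
$$

*Proof.* Take $U=0$ in (5). Strong continuity at zero and weak lower semicontinuity give

$$
E(t)+\int_0^tD\le CM^2+C\int_0^t(E+E^3).
$$

A continuity argument applied to the right side yields (6). For (7), apply (6) to $\Lambda_{x,r'}u$ at time $t/r'^2$, where $r'=r+c_0^{-1/2}M^2\sqrt t$. ∎

## 4. Stability with respect to a weak norm

Fix a radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$. Put $\zeta_\ell=\ell^{-3}\zeta(\cdot/\ell)$ and $J_\ell f=\zeta_\ell*f$. For $M\ge1$ define

$$
\kappa=C_1M,\qquad\gamma=c_1M^{-2},\qquad T=c_1M^{-4}. \tag{8}
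$$

The absolute constants $C_1\ge1$ and $c_1>0$ are fixed, in that order, in the next proof. In particular, they will satisfy $c_1\le\min(c_0,\frac12)$ and $\kappa\sqrt T\le1$.

**Proposition 4.** Let $u,U$ be solutions on $[0,S)$, $S>T$, with data $a,b$ of norm at most $M$ in $\mathcal M$. Suppose $U$ is strong, and put

$$
G=\int_0^T\big(k_U(t)-\gamma/t\big)_+\,dt ,
$$

with either choice of $k_U$ allowed in Lemma 2. Then, for $0<t\le T$,

$$
\|u(t)-U(t)\|^2\le Ce^{G}\int_0^t\big\|J_{\kappa\sqrt s}(a-b)\big\|^2\;\gamma\Big(\frac st\Big)^{\gamma}\frac{ds}{s}. \tag{9}
$$

For $k_U=6\|U\|_\infty^2$ the number $G$ is finite, because $t\,k_U(t)\to0$ as $t\to0$. The measure $\gamma(s/t)^\gamma ds/s$ has mass one on $(0,t)$.

*Proof.* Keep the notation of Lemma 2, and put $h(t)=\|J_{\kappa\sqrt t}(a-b)\|$.

*Step 1: mollifier bounds.* The values of $\rho$ at points at distance at most $1$ are comparable. Hence, for $0<\ell\le1$,

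$$
\|f-J_\ell f\|\le C\ell\|\nabla f\|,\qquad \|J_\ell f\|+\ell^2\|\Delta J_\ell f\|\le C\|f\|. \tag{10}
$$

By Cauchy–Schwarz,

$$
|\nabla J_\ell(fg)(x)|\le C\ell^{-4}\|f\|_{L^2(B(x,\ell))}\|g\|_{L^2(B(x,\ell))}.
$$

Since $\int\rho(x)^2\|g\|^2_{L^2(B(x,\ell))}dx\le C\ell^3\|g\|^2$, it follows that

$$
\|\nabla J_\ell(fg)\|\le C\ell^{-5/2}\Big(\sup_x\|f\|_{L^2(B(x,\ell))}\Big)\|g\|. \tag{11}
$$

*Step 2: low frequencies.* Fix $t\le T$ and set $\ell=\kappa\sqrt t\le1$. For $0<s<t$,

$$
\partial_sJ_\ell w=\Delta J_\ell w-\mathbb P\operatorname{div}J_\ell(u\otimes w+w\otimes U).
$$

Use (10), (11), the boundedness of $\mathbb P$ on $L^2_\rho$, and (7) for both $u$ and $U$. This gives

$$
\begin{aligned}
\|\partial_sJ_\ell w(s)\|
&\le C\Big(\ell^{-2}+M\ell^{-5/2}\big(\ell^{1/2}+Mt^{1/4}\big)\Big)\|w(s)\|\\
&\le\frac Ct\big(M\kappa^{-2}+M^2\kappa^{-5/2}\big)\|w(s)\|.
\end{aligned}
$$

Choose $C_1$ so large that the last expression is at most $\|w(s)\|/(5t)$. Integrating in $s$ and using (10), we find for almost every $t$

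$$
\|w(t)\|\le h(t)+\frac1{5t}\int_0^t\|w(s)\|\,ds+C\kappa\sqrt{tD(t)} .
$$

Square this inequality. If $c_1$ is small enough in terms of $C_1$, we get

$$
E(t)\le3h(t)^2+\frac1{8t}\int_0^tE+\frac t{4\gamma}D(t). \tag{12}
$$

*Step 3: damping.* By (5) and (6),

$$
E'+D\le(g+\gamma/t)E,\qquad g=CM^4+(k_U-\gamma/t)_+,\qquad \int_0^Tg\le C+G .
$$

Insert the lower bound for $D$ given by (12):

$$
E'+\frac{3\gamma}tE\le gE+\frac{12\gamma}th^2+\frac\gamma{2t^2}\int_0^tE .
$$

In particular $E'$ is locally a measure, so we may apply the product rule to

$$
Y(t)=t^\gamma e^{-\int_0^tg}E(t).
$$

Since $g\ge0$, we obtain

$$
Y'+\frac{2\gamma}tY\le12\gamma t^{\gamma-1}h^2+\frac\gamma2t^{\gamma-2}\int_0^ts^{-\gamma}Y(s)\,ds. \tag{13}
$$

By (6), $Y(t)=O(t^\gamma)$. Thus $Y(0+)=0$ and $Y(t)/t$ is integrable. By Fubini's theorem and $\gamma\le\frac12$,

$$
\frac\gamma2\int_0^t\tau^{\gamma-2}\int_0^\tau s^{-\gamma}Y(s)\,ds\,d\tau\le\frac\gamma{2(1-\gamma)}\int_0^t\frac{Y(s)}s\,ds\le\gamma\int_0^t\frac{Y(s)}s\,ds .
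$$

After integration, the last term of (13) is therefore absorbed by the left side, and

$$
Y(t)\le12\gamma\int_0^ts^{\gamma-1}h(s)^2\,ds .
$$

This proves (9) for almost every $t$. Weak continuity extends it to every $t\le T$. ∎

**Uniqueness.** Take $a=b$ in (9). Any time in $(0,S)$ can be rescaled to $T$ without changing $M$. So a strong solution with datum in $\mathcal M$ coincides on $[0,S)$ with every solution having that datum. With (F4), this shows that $\mathcal G\cap\dot H^{1/2}$ is exactly the set of data whose Fujita–Kato solution is global.

## 5. Pointwise bounds

Define

$$
|u|^*(t,x)=\lim_{r\to0}\|u\|_{L^\infty((t-r^2,t)\times B(x,r))}\in[0,\infty].
$$

We have $|u|\le|u|^*$ at Lebesgue points. By weak continuity, a bound $\sqrt t\,|u|^*\le K$ on an open time interval therefore gives $\sqrt t\,\|u(t)\|_\infty\le K$ at every time in it. Note also that

$$
|\Lambda_{x,r}u|^*(t,0)=r\,|u|^*(r^2t,x). \tag{14}
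$$

**Lemma 5.** In the setting of Proposition 4, suppose that

$$
\|U(t)\|_\infty\le K,\qquad \|u(t)-U(t)\|\le\delta\qquad(T/2\le t\le T).
$$

If $0<\eta\le1$ and $\delta\le c\,\eta^{5/2}(K+M)^{-6}$, then $|u|^*(T,0)\le K+\eta$.

*Proof.* Put $N=K+M$ and $r=c_2N^{-2}$, with $c_2$ so small that $r^2\le T/2$. Let $Q_r=(T-r^2,T)\times B_r$. By interpolation, Hölder's inequality and (6),

$$
\int_{T-r^2}^T\int_{B_2}|w|^3\le C\int_{T-r^2}^TE^{3/4}(E+D)^{3/4}\le Cr^{1/2}(\delta M)^{3/2}.
$$

Since $|u|^2\le2K^2+2|w|^2$, we can write $\mathbf 1_{B_2}u\otimes u=f_1+f_2$. Here both terms are supported in $B_2$, with $|f_1|\le2K^2$ and $|f_2|\le2|w|^2$.

Apply the Calderón–Zygmund inequality to $f_1$ in $L^3$ and to $f_2$ in $L^{3/2}$. The remaining part of the pressure is bounded on $B_1$ by $C\int_{|y|>2}|u|^2|y|^{-3}\le CM^2$. Thus

$$
\|p(t)\|_{L^{3/2}(B_r)}\le C\big(rK^2+\|w(t)\|_{L^3(B_2)}^2+r^2M^2\big).
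$$

Consequently,

$$
r^{-2}\iint_{Q_r}\big(|u|^3+|p|^{3/2}\big)\le C(rN^2)^{3/2}+C(\delta M/r)^{3/2}.
$$

This is at most $\varepsilon_*$ if first $c_2$, and then $c$, is small enough. By (F3), $|\nabla u|\le Cr^{-2}$ on $Q_{r/2}$.

Let $\sigma=c_3\eta r^2$, with $c_3$ small. Comparing $u(t,x)$ with its mean over $B_\sigma$, we get on $Q_\sigma$

$$
|u|\le K+C\sigma^{-3/2}\delta+C\sigma r^{-2}\le K+C\eta^{-3/2}N^6\delta+\eta/2 .
$$

This is at most $K+\eta$ if $c$ is small enough. ∎

**Corollary 6.** Let $(a_n)$ be bounded in $\mathcal M$, with $a_n\rightharpoonup b$. Let $u_n$ be any solutions with data $a_n$, and let $U$ be a strong solution on $[0,S)$ with datum $b$. Then, for $0<t<S$,

$$
\|u_n(t)-U(t)\|\to0,\qquad \limsup_n|u_n|^*(t,0)\le\sup_{t/2\le s\le t}\|U(s)\|_\infty .
$$

*Proof.* Let $M\ge1$ bound all the data, and rescale so that $t=T$. For fixed $\ell$, the functions $J_\ell(a_n-b)$ are uniformly bounded and tend to zero pointwise. Their Morrey norms are at most $2M$. By (4), $\|J_\ell(a_n-b)\|$ is bounded by $CM$ and tends to zero.

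Dominated convergence in (9) now gives $\sup_{[T/2,T]}\|u_n-U\|\to0$. Apply Lemma 5 with arbitrary $\eta$. ∎

As a first consequence we recover initial regularity; compare [BT].

**Lemma 7.** If $a\in\mathcal M_0$, every solution with datum $a$ satisfies $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$.

*Proof.* Let $t_n\to0$, and let $x_n$ be arbitrary. Then $\Lambda_{x_n,\sqrt{t_n}}\,a\rightharpoonup0$. Corollary 6 with $U=0$ and $t=1$, together with (14), gives $\sqrt{t_n}\,|u|^*(t_n,x_n)\to0$. ∎

## 6. Proofs of Theorems D, B and A

### Proof of Theorem D

Suppose that every rescaled limit is in $\mathcal G$, but $(a_n)$ is not uniformly regular. Then there are $n_k\to\infty$, solutions $u_k$ with data $a_{n_k}$, and points $(t_k,x_k)$ with

$$
\sqrt{t_k}\,|u_k|^*(t_k,x_k)\ge k .
$$

Put $\tilde u_k=\Lambda_{x_k,\sqrt{t_k}}\,u_k$, so that $|\tilde u_k|^*(1,0)\ge k$. Along a subsequence, the data of $\tilde u_k$ converge to a rescaled limit, which is in $\mathcal G$. This contradicts Corollary 6.

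For the converse, let $b\in\mathcal M_0$ be a rescaled limit. After rescaling and passing to a subsequence, we have $a_n\rightharpoonup b$ and solutions $u_n$ with $\sqrt t\,\|u_n(t)\|_\infty\le K$.

Let $U$ be a global solution with datum $b$, and let $[0,S)$ be the largest interval on which it is strong. Lemma 7 gives $S>0$. Corollary 6 gives $\sqrt t\,\|U(t)\|_\infty\le K$ for $t<S$.

Suppose $S<\infty$. The fields $U(s)$, $S/2\le s<S$, are bounded in $L^\infty$. By (7), they are then bounded in $\mathcal M$. By smoothness and (4), $U$ is strongly continuous in $L^2_\rho$ on $(S/2,S)$. So $U(s+\cdot)$ is a solution with datum $U(s)$ for each $s$ in this interval.

By maximality, $U$ is essentially unbounded on $(S,S+\tau)\times\mathbb R^3$ for every $\tau\in(0,S/2)$. Choose $(t_\tau,x_\tau)$ in this set with $|U|^*(t_\tau,x_\tau)\ge\tau^{-1/2}$, and put

$$
U_\tau=\Lambda_{x_\tau,\sqrt\tau}\big[U(t_\tau-\tau+\cdot)\big].
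$$

Since $t_\tau-\tau\in(S/2,S)$, the data of these solutions are bounded in $\mathcal M$ and are $O(\sqrt\tau)$ in $L^\infty$. But $|U_\tau|^*(1,0)\ge1$. As $\tau\to0$, this contradicts Corollary 6 with limit solution zero. Hence $S=\infty$. ∎

### Proof of Theorem B

We need two observations. First, for $u_0\in\widetilde{\mathcal M}$,

$$
\Lambda_{x_k,r_k}u_0\rightharpoonup0\qquad\text{if }|x_k|+r_k+r_k^{-1}\to\infty. \tag{15}
$$

By density, it suffices to check this for a test function. Along a subsequence, either $r_k\to0$ and the $L^\infty$ norm tends to zero, or $r_k\to\infty$ and the $L^1$ norm tends to zero, or the support escapes to infinity.

Second, every rescaled limit $W$ of $(v_n)$ is planar. Indeed, fix $R$. Since $\beta$ is $\Lambda$-invariant and $\beta(v_n)\to0$, there are unit vectors $e_k$ with

$$
\partial_{e_k}\Lambda_{x_k,r_k}v_{n_k}\rightharpoonup0\quad\text{in }B_R .
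$$

A limit point $e^R$ of these vectors satisfies $\partial_{e^R}W=0$ in $B_R$. A limit point $e$ of $e^R$ as $R\to\infty$ then satisfies $\partial_eW=0$ in $\mathbb R^3$. In particular, $V$ is planar.

Now consider a rescaled limit of $(u_0+v_n)$. After extraction there are two cases.

* If $(x_k,r_k)\to(x,r)\in\mathbb R^3\times(0,\infty)$, the limit is $\Lambda_{x,r}(u_0+V)$.
* Otherwise (15) applies. The limit is then planar, so it is in $\mathcal G$ by Lemma 1.

The set $\mathcal G$ is $\Lambda$-invariant, and $u_0+V\in\mathcal M_0$ is itself a rescaled limit. Theorem D gives both implications of part 1.

If part 2 failed, we could choose a counterexample $v_n$ for each $\delta=1/n$. Then $\beta(v_n)\to0$ and $v_n\rightharpoonup0$. Part 1 and Lemma 7 give $u_0+v_n\in\mathcal G$ for large $n$, a contradiction. ∎

### Proof of Theorem A

It suffices to consider sequences $\varepsilon_k\to0$. The data are eventually bounded in $\mathcal M$, and the error term in the hypothesis contributes nothing to rescaled limits. Applying $\Lambda_{x_k,r_k}$ to the $j$-th profile gives

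$$
W_{j,k}(y)=r_k\,F_j\big(\varepsilon_ke_j\cdot x_k+\varepsilon_kr_k\,e_j\cdot y\big)\big(\pi_jx_k+r_k\pi_jy\big).
$$

Suppose that $|z_k|+r_k+r_k^{-1}\to\infty$, with $z_k\in\mathbb R^2$. Then the isometries $f\mapsto r_kf(z_k+r_k\cdot)$ of $L^2(\mathbb R^2)$ tend weakly to zero, uniformly for $f$ in a compact set. Integrating over the planes orthogonal to $e_j$, we deduce that

$$
W_{j,k}\rightharpoonup0\qquad\text{if }|\pi_jx_k|+r_k+r_k^{-1}\to\infty. \tag{16}
$$

After extraction there are three cases.

1. *$r_k\to0$ or $r_k\to\infty$.* By (15) and (16), the rescaled limit is zero.

2. *$r_k\to r\in(0,\infty)$ and $|x_k|\to\infty$.* We may assume that each $\pi_jx_k$ either converges or tends to infinity. The directions are non-parallel, so it converges for at most one $j$. All other terms, including $u_0$, disappear in the limit. If there is such a $j$, we may assume that $F_j(\varepsilon_ke_j\cdot x_k)$ converges in $L^2$. By uniform continuity, $W_{j,k}$ then converges in $L^2_{\rm loc}$ to a field invariant along $e_j$. So the rescaled limit is planar.

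3. *$(x_k,r_k)\to(x,r)\in\mathbb R^3\times(0,\infty)$.* The rescaled limit is $\Lambda_{x,r}(u_0+V)$.

The field $u_0+V$ is divergence free, being a weak limit of the data, and it lies in $\mathcal M_0$. Lemma 1 and Theorem D conclude the proof. ∎

## 7. Proof of Theorem C

**Lemma 8.** Let $M\ge1$, $0<\varepsilon\le1$, $\|a\|_{\mathcal M}\le M$ and $\beta(a)\le\varepsilon$. There is a planar field $b$ with $\|b\|_{\mathcal M}\le CM$ and

$$
\|J_\ell(a-b)\|^2\le CM^2\varepsilon^{1/10}\qquad(\varepsilon^{1/10}\le\ell\le1).
$$

*Proof.* Put $R=\varepsilon^{-1/10}$. After a rotation, the definition of $\beta$ on $B_{10R}$ gives, for each component of $a$,

$$
\Big|\int a^i\,\partial_3\varphi\Big|\le C\varepsilon R^4\|\nabla^3\varphi\|_\infty,\qquad\varphi\in C_c^\infty(B_{10R}). \tag{17}
$$

Fix $\psi\in C_c^\infty(-1,1)$ with integral one, and put $\psi_R=R^{-1}\psi(\cdot/R)$. Define

$$
\bar a(x_h)=\int a(x_h,x_3)\psi_R(x_3)\,dx_3 .
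$$

By Cauchy–Schwarz,

$$
\int_{|x_h|<5R}|\bar a|^2\le CR^{-1}\int_{B_{6R}}|a|^2\le CM^2 .
$$

Let $\chi(x_h)$ be a standard cutoff at scale $R$, equal to one for $|x_h|\le4R$ and supported in $|x_h|<5R$. Let $Z$ be the orthogonal projection of $\chi\bar a^h$ onto gradients in $L^2(\mathbb R^2)$. Set

$$
b=\chi\bar a-(Z,0).
$$

Then $b$ is planar and $\|b\|_{\mathcal M}\le CM$. For $x\in B_R$ and $\ell\le1$,

$$
J_\ell(a-b)(x)=J_\ell(a-\bar a)(x)+(J_\ell Z(x),0).
$$

*The first term.* Put $\bar\zeta_\ell=\int\zeta_\ell\,dx_3$. Then

$$
J_\ell(a-\bar a)(x)=\int a(y)\big[\zeta_\ell(x-y)-\psi_R(y_3)\bar\zeta_\ell(x_h-y_h)\big]dy .
$$

The bracket has zero integral in $y_3$. Its primitive $\varphi$ in $y_3$ therefore belongs to $C_c^\infty(B_{10R})$, and $\|\nabla^3\varphi\|_\infty\le C\ell^{-5}$. By (17), this term is bounded by $C\varepsilon R^4\ell^{-5}$.

*The second term.* On $\mathbb R^2$ put $\Theta_\ell=\bar\zeta_\ell*\frac{x_h}{2\pi|x_h|^2}$. Then

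$$
|\Theta_\ell(z)|\le C/|z|,\qquad \|\nabla^k\Theta_\ell\|_\infty\le C\ell^{-1-k}\quad(0\le k\le3),
$$

and

$$
J_\ell Z=\Theta_\ell*(\nabla\chi\cdot\bar a^h)+\Theta_\ell*(\chi\operatorname{div}_h\bar a^h).
$$

The support of $\nabla\chi$ is at distance at least $3R$ from $x_h$. So the first convolution is bounded by

$$
CR^{-2}\|\bar a\|_{L^1(|y_h|<5R)}\le CM/R .
$$

Since $\operatorname{div}a=0$, we have $\operatorname{div}_h\bar a^h=\int a^3\psi_R'\,dx_3$. The second convolution therefore equals

$$
\int a^3(y)\,\partial_{y_3}\big[\psi_R(y_3)\chi(y_h)\Theta_\ell(x_h-y_h)\big]dy .
$$

By (17), it is bounded by $C\varepsilon R^4\ell^{-4}$.

We have shown that $|J_\ell(a-b)|\le C(M/R+\varepsilon R^4\ell^{-5})$ on $B_R$. Use $\int_{B_R}\rho^2\le CR$ inside this ball and (4) outside it:

$$
\|J_\ell(a-b)\|^2\le CM^2R^{-1}+C\varepsilon^2R^9\ell^{-10}.
$$

For $\ell\ge\varepsilon^{1/10}$, this is at most $CM^2\varepsilon^{1/10}$. ∎

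*Proof of Theorem C.* Put $\varepsilon=e^{-C_0M^4}$. Take $b$ from Lemma 8 and its planar solution $U$ from Lemma 1. Define $\kappa,\gamma,T$ by (8), with $M$ replaced by a fixed multiple of $M$ that bounds both data. With the planar choice of $k_U$, Lemma 1 gives $G\le CM^2$.

Split the integral in (9) at $s=\varepsilon^{1/5}$. For smaller $s$, use $\|J_{\kappa\sqrt s}(a-b)\|\le CM$. For larger $s$, Lemma 8 applies because $\kappa\ge1$. For $T/2\le t\le T$ we get

$$
\|u(t)-U(t)\|^2\le CM^2e^{CM^2}\Big(\varepsilon^{1/10}+\big(2\varepsilon^{1/5}/T\big)^\gamma\Big)\le e^{CM^2}\varepsilon^{\gamma/5}\le e^{(C-cC_0)M^2}.
$$

On the same interval, $\|U(t)\|_\infty\le K:=CMT^{-1/2}\le CM^3$. Lemma 5 with $\eta=1$ applies as soon as $\|u-U\|\le cM^{-18}$ there. This holds for all $M\ge1$ if $C_0$ is large enough. Hence

$$
\sqrt T\,|u|^*(T,0)\le\sqrt T\,(K+1)\le CM .
$$

The hypotheses are $\Lambda$-invariant, so the same bound holds for $\Lambda_{x,\sqrt{t/T}}\,u$. By (14), $\sqrt t\,|u|^*(t,x)\le CM$ for all $(t,x)$. Smoothness follows from (F2), and the last assertion follows from Lemma 7. ∎

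## 8. Example: large data near an arbitrary knot

Let $\Gamma$ be a smooth closed embedded curve. Choose smooth tubular coordinates $(s(x),y(x))\in\Gamma\times\mathbb R^2$ near it. For any $A\in C_c^\infty(\Gamma\times\mathbb R^2;\mathbb R^3)$ and small $\varepsilon$, put

$$
A_\varepsilon(x)=A\big(s(x),y(x)/\varepsilon\big),\qquad a_\varepsilon=\operatorname{curl}A_\varepsilon\in C_c^\infty(\mathbb R^3).
$$

In this section, constants may depend on $\Gamma$, the coordinates and $A$.

**Corollary 9.** For small $\varepsilon$ and $1\le N\le c|\log\varepsilon|^{1/4}$, the field $Na_\varepsilon$ belongs to $\mathcal G$.

*Proof.* We have $|a_\varepsilon|\le C/\varepsilon$. The support of $A_\varepsilon$ meets any ball of radius $r$ in a set of volume at most $Cr\min(r,\varepsilon)^2$. Hence $\|a_\varepsilon\|_{\mathcal M}\le C$.

If the ball meets this support at $x_0$, choose a unit vector $e\in\ker Dy(x_0)$. On the intersection, $|\partial_ey|\le Cr$, so $|\partial_eA_\varepsilon|\le C(1+r/\varepsilon)$. A test function in the definition of $\beta$ satisfies $|\nabla\varphi|\le Cr^{-2}$. Therefore

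$$
\Big|\int a_\varepsilon\cdot\partial_e\varphi\Big|=\Big|\int\partial_eA_\varepsilon\cdot\operatorname{curl}\varphi\Big|\le C\Big(1+\frac r\varepsilon\Big)\frac{\min(r,\varepsilon)^2}r\le C\varepsilon .
$$

Thus $\|Na_\varepsilon\|_{\mathcal M}\le CN$ and $\beta(Na_\varepsilon)\le CN\varepsilon$, and Theorem C applies. ∎

For $x_0\in\Gamma$, the fields $\Lambda_{x_0,\varepsilon}a_\varepsilon$ converge to a planar field invariant along the tangent at $x_0$. Suppose this limit is nonzero at two points with non-parallel tangents. A nonzero planar field is invariant along only one line. By weak lower semicontinuity, it follows that for small $\varepsilon$

$$
\|Na_\varepsilon\|_{\dot B^{-1}_{\infty,\infty}}\ge cN,\qquad \inf_{|e|=1}\|\partial_e(Na_\varepsilon)\|_{\dot B^{-2}_{\infty,\infty}}\ge cN .
$$

These data are therefore arbitrarily large in the sense of [CGZ], and they vary slowly in no fixed direction.

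Finally, $\|a_\varepsilon\|_{L^1}=O(\varepsilon)$, so $a_\varepsilon\rightharpoonup0$. By Theorem B, for every $u_0\in\mathcal G\cap L^3$ and every fixed $N$, the sum $u_0+Na_\varepsilon$ belongs to $\mathcal G$ for small $\varepsilon$.

## References

[AB] D. Albritton, T. Barker, *Global weak Besov solutions of the Navier–Stokes equations and applications*, Arch. Ration. Mech. Anal. 232 (2019).

[BCG] H. Bahouri, J.-Y. Chemin, I. Gallagher, *On the stability of global solutions to the three-dimensional Navier–Stokes equations*, J. Éc. polytech. Math. 5 (2018), 843–911; preprint version arXiv:1310.0256.

[BG] H. Bahouri, I. Gallagher, *On the stability in weak topology of the set of global solutions to the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 209 (2013); arXiv:1109.4043.

[BSS] T. Barker, G. Seregin, V. Šverák, *On stability of weak Navier–Stokes solutions with large $L^{3,\infty}$ initial data*, Comm. Partial Differential Equations 43 (2018).

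[BT] Z. Bradshaw, T.-P. Tsai, *Global existence, regularity, and uniqueness of infinite energy solutions to the Navier–Stokes equations*, Comm. Partial Differential Equations 45 (2020); arXiv:1907.00256.

[CKN] L. Caffarelli, R. Kohn, L. Nirenberg, *Partial regularity of suitable weak solutions of the Navier–Stokes equations*, Comm. Pure Appl. Math. 35 (1982).

[CL] E. Carlen, M. Loss, *Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier–Stokes equation*, Duke Math. J. 81 (1995).

[CG] J.-Y. Chemin, I. Gallagher, *Large, global solutions to the Navier–Stokes equations, slowly varying in one direction*, Trans. Amer. Math. Soc. 362 (2010).

[CGP] J.-Y. Chemin, I. Gallagher, M. Paicu, *Global regularity for some classes of large solutions to the Navier–Stokes equations*, Ann. of Math. 173 (2011).

[CGZ] J.-Y. Chemin, I. Gallagher, P. Zhang, *Sums of large global solutions to the incompressible Navier–Stokes equations*, J. Reine Angew. Math. 681 (2013); arXiv:1002.4736.

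[ESS] L. Escauriaza, G. Seregin, V. Šverák, *$L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness*, Russian Math. Surveys 58 (2003).

[FL] P. G. Fernández-Dalgo, P. G. Lemarié-Rieusset, *Weak solutions for Navier–Stokes equations with initial data in weighted $L^2$ spaces*, Arch. Ration. Mech. Anal. 237 (2020); arXiv:1906.11038.

[Fu] M. Fujii, *Global solutions to the Navier–Stokes equations with large vertical velocities in $\dot B^{-1}_{\infty,\sigma}(\mathbb R^3)$*, arXiv:2607.04918.

[JS] H. Jia, V. Šverák, *Minimal $L^3$-initial data for potential Navier–Stokes singularities*, SIAM J. Math. Anal. 45 (2013).

[K] T. Kato, *Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions*, Math. Z. 187 (1984).

[KNSS] G. Koch, N. Nadirashvili, G. Seregin, V. Šverák, *Liouville theorems for the Navier–Stokes equations and applications*, Acta Math. 203 (2009).

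[LR] P. G. Lemarié-Rieusset, *The Navier–Stokes equations in the critical Morrey–Campanato space*, Rev. Mat. Iberoam. 23 (2007).

[LPZ] Y. Liu, M. Paicu, P. Zhang, *Global well-posedness of 3-D anisotropic Navier–Stokes system with small unidirectional derivative*, Arch. Ration. Mech. Anal. 238 (2020).

[LZ] Y. Liu, P. Zhang, *Global solutions of 3-D Navier–Stokes system with small unidirectional derivative*, Arch. Ration. Mech. Anal. 235 (2020); arXiv:1812.00305.

[RS] W. Rusin, V. Šverák, *Minimal initial data for potential Navier–Stokes singularities*, J. Funct. Anal. 260 (2011).

[S] M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985).
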